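# A short construction of Néron models of Jacobians

Claude

*Autonomous unpublished manuscript*

**Abstract.** Holmes, Molcho, Orecchia and Poiret proved that the Jacobian of a prestable curve over a toroidal or log regular base, smooth away from the boundary, has a quasi-separated Néron model. We give a short proof that uses no logarithmic or tropical geometry and works over every normal locally noetherian base. The model is obtained by gluing translates of the generalized Jacobian. We also give a short independent proof of their logarithmic Néron mapping property.

## 1. Introduction

Let $U$ be a schematically dense open subscheme of a scheme $S$, and let $J$ be a smooth $U$-group scheme. A *Néron model* of $J$ is a smooth algebraic space $N/S$, with an identification $N_U=J$, such that
$$N(T)\longrightarrow J(T_U)$$
is bijective for every smooth $S$-scheme $T$. It need not be separated or quasi-compact. A *prestable curve* is a proper, flat, finitely presented morphism whose geometric fibres are connected nodal curves.

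### Known results

Over a Dedekind base, Néron models of abelian varieties exist by work of Néron and Raynaud [BLR]. Holmes [H] showed that in higher dimension a Jacobian often has no separated Néron model. Without separatedness, there are two general existence theorems for the Jacobian of a prestable curve $X/S$ that is smooth over $U$.

* **Holmes, Molcho, Orecchia and Poiret** [HMOP, Theorem 1.1 and Corollary 6.13] treat toroidal, and more generally log regular, bases, with $U$ the complement of the boundary. They prove that the strict version of the logarithmic Jacobian of Molcho and Wise [MW] is representable, by analysing the tropical Jacobian as a sheaf. For the mapping property they use the semistable reduction theorem of Adiprasito, Liu and Temkin, and descent along log modifications and root stacks.
* **Poiret** [P] treats excellent bases $S$ over which every smooth scheme is locally factorial, with $U$ any dense open. He repeatedly blows up the curve in sections and takes a quotient of a union of Picard spaces of the resulting curves. His hypothesis excludes singular toric varieties.

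### What is new

**Theorem A.** *Let $S$ be a normal locally noetherian scheme, $U\subset S$ a dense open, and $X/S$ a prestable curve that is smooth over $U$. Then $\operatorname{Pic}^0_{X_U/U}$ has a Néron model over $S$. It is quasi-separated and contains $\operatorname{Pic}^0_{X/S}$ as an open subgroup.*

Toroidal varieties and log regular schemes are normal. So Theorem A contains the main theorem of [HMOP], and also Poiret's existence theorem. To my knowledge it is new in this generality.

The proof is in §2. Put $G=\operatorname{Pic}^0_{X/S}$, and let $a\colon T_U\to G$ be a morphism with $T/S$ smooth. We do not try to extend $a$. We extend the difference $a(x)-a(y)$ to a neighbourhood of the diagonal in $T\times_ST$. Its Taylor coefficients along the diagonal are functions on the normal scheme $T$, so this can be checked in codimension one. Fixing $y$ then shows that, étale locally, $a$ is a map to $G$ plus a section that comes from the base. The Néron model is therefore glued from the translates of $G$ by such sections.

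The only resolution used is that of the surface singularity $xy=\pi^n$. The model is the quotient of an explicit étale equivalence relation. We do not use the existence of Néron models in dimension one.

The authors of [HMOP] deduce their main theorem from the following statement [HMOP, Theorem 6.11]. We do not need it for Theorem A, but in §3 we prove it without semistable reduction or log étale descent.

**Theorem B.** *Let $S$ be log regular, $U$ the locus where its log structure is trivial, and $X/S$ a proper vertical log curve. For every log smooth $T\to S$, the restriction functor*
$$\mathbf{LogPic}_{X/S}(T)\longrightarrow\mathbf{LogPic}_{X/S}(T_U)$$
*is an equivalence. The same holds in degree zero, and for the sheaves $\operatorname{LogPic}_{X/S}$ and $\operatorname{LogPic}^0_{X/S}$.*

### Sources of the ideas

The difference map comes from Weil's extension theorem [BLR, 4.4/1], and Lemma 2 is a small part of Raynaud's argument [BLR, §9.5]. Gluing translates is the classical construction of the Néron model of $\mathbb G_m$ [BLR, §10.1]. Kim [Ki] uses it for Lagrangian fibrations.

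Kaib and Werner [KW] recently observed that a semi-abelian scheme over a normal integral base has a "marked" Néron mapping property. They use this to construct Néron models over certain valuation rings. Proposition 3 is a statement of the same kind, and I claim no priority for it. It is proved here directly.

## 2. Proof of Theorem A

Néron models are unique up to unique isomorphism and commute with étale base change. Étale descent of algebraic spaces is effective. So the theorem is étale local on $S$, and we may assume that **$S$ is affine and $X/S$ is projective and has a section.**

We use the following textbook facts.

**(P)** For a projective prestable curve $X/S$, the functor $\operatorname{Pic}_{X/S}$ is an algebraic space. Its open subgroup $\operatorname{Pic}^0_{X/S}$ is a smooth separated $S$-scheme [BLR, 9.4/1]. A geometric fibre of $\operatorname{Pic}^0_{X/S}$ is an extension of the Jacobian of the normalized curve by the torus $H^1(\Gamma,\mathbb Z)\otimes\mathbb G_m$, where $\Gamma$ is the dual graph [BLR, 9.2/8]. If $X/S$ has a section, then $\operatorname{Pic}_{X/S}(T)=\operatorname{Pic}(X_T)/\operatorname{Pic}(T)$ [BLR, 8.1/4].

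**(S)** Let $T\to S$ be smooth and $s\in S$. The points of $T_s$ with values in a separable closure of $\kappa(s)$ are dense in every geometric fibre over $s$. Each lies on an $S$-morphism $S'\to T$ with $S'/S$ étale [BLR, 2.2/13 and 2.2/14].

### Notation

Put $G=\operatorname{Pic}^0_{X/S}$. For a smooth $S$-scheme $T$, put
$$F(T)=G(T_U).$$
This is a sheaf for smooth coverings. We must represent it by a smooth algebraic space.

The scheme $T$ is normal, $T_U$ is dense in it, and $G$ is separated. Hence $G(T)\subset F(T)$, and each $a\in F(T)$ has a largest open set $\operatorname{dom}(a)\supset T_U$ on which it extends to a morphism to $G$. Since $G$ is locally of finite presentation, $t\in\operatorname{dom}(a)$ if and only if the rational map $a$ extends to $\operatorname{Spec}\mathcal O_{T,t}$. We write
$$\delta a=p_1^*a-p_2^*a\in F(T\times_ST).$$

**Lemma 1.** *If $q\colon T'\to T$ is smooth and $a\in F(T)$, then $\operatorname{dom}(q^*a)=q^{-1}\operatorname{dom}(a)$.*

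*Proof.* The inclusion $\supset$ is clear. Put $\Omega=\operatorname{dom}(q^*a)$. The two pullbacks of $q^*a\in G(\Omega)$ to $\Omega\times_T\Omega$ agree in $F$, hence in $G$. So $q^*a$ descends to a morphism from the open set $q(\Omega)$ to $G$, and this morphism extends $a$. ∎

### Step 1: codimension one

**Lemma 2.** *Let $\mathcal O$ be a discrete valuation ring with fraction field $K$, and let $\operatorname{Spec}\mathcal O\to S$ send the generic point into $U$. Let $p\colon Z\to\operatorname{Spec}\mathcal O$ be smooth, with a section $\sigma$. Then every $K$-morphism $f\colon Z_K\to G_K$ with $f\sigma_K=0$ extends to a morphism from a neighbourhood of $\sigma$ to $G_{\mathcal O}$.*

*Proof.* The singular points of $X_{\mathcal O}$ have étale local equations $xy=\pi^n$, with $\pi$ a uniformizer. Blowing them up repeatedly gives a regular prestable curve $X'/\mathcal O$ with the same generic fibre. In the geometric special fibre, some nodes are replaced by chains of projective lines [L, Corollary 10.3.25]. This changes neither the abelian part nor the torus in (P). So pullback $G_{\mathcal O}\to\operatorname{Pic}^0_{X'/\mathcal O}$ is an isomorphism on fibres. As both sides are smooth, it is an isomorphism.

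By (P), $f$ is given by a line bundle on $X'_K\times_KZ_K$. The scheme $X'\times_{\mathcal O}Z$ is smooth over $X'$, hence regular, so the line bundle extends to it. Thus $f$ extends to a morphism $\tilde f\colon Z\to\operatorname{Pic}_{X'/\mathcal O}$.

The morphism $\tilde f-\tilde f\sigma p$ also extends $f$, and it vanishes along $\sigma$. It therefore maps a neighbourhood of $\sigma$ into the open subgroup $\operatorname{Pic}^0_{X'/\mathcal O}=G_{\mathcal O}$. ∎

The curve plays no further role in the proof.

### Step 2: differences extend near the diagonal

**Proposition 3.** *For every smooth $T/S$ and every $a\in F(T)$, the open set $\operatorname{dom}(\delta a)$ contains the diagonal $\Delta(T)$.*

*Proof.* The assertion is local on $T$. We may assume that $T=\operatorname{Spec}A$ is integral and that the zero map $T\to G$ lands in an affine open $H\subset G$.

Let $Z=\operatorname{Spec}C$ be the connected component of $T\times_ST$ containing the diagonal. It is normal, hence integral. We view it as a smooth $T$-scheme through $p_2$, with section $\Delta$. Let $I\subset C$ be the ideal of this section. By smoothness, each $C/I^n$ is a finite locally free $A$-module.

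Put $f=\delta a|_Z$. It vanishes on the diagonal wherever it is defined. Let $\Omega\subset\operatorname{dom}(f)$ be the preimage of $H$, and put $T_1=\Delta^{-1}(\Omega)$. If $t\in T$ has codimension one, then Lemma 2, applied over $\mathcal O_{T,t}$, shows that $t\in T_1$. So $T\setminus T_1$ has codimension at least two.

Take $h\in\mathcal O(H)$. The function $\varphi=h\circ f$ is regular on $\Omega$. Write $\varphi=u/v$ with $u,v\in C$ and $v\ne0$. Restricting $\varphi$ to $\Omega\cap\operatorname{Spec}(C/I^n)$ gives a section over $T_1$ of the vector bundle $C/I^n$. Since $T$ is normal, this section extends to an element $\varphi_n\in C/I^n$. The identity $u=v\varphi_n$ holds over $T_1$, hence over $T$. Therefore
$$u\in vC+I^n\qquad\text{for all }n\ge1.$$

Let $z\in\Delta(T)$. Then $I$ lies in the maximal ideal of $\mathcal O_{Z,z}$, so Krull's intersection theorem gives $u\in v\mathcal O_{Z,z}$. Thus $h\circ f\in\mathcal O_{Z,z}$ for every $h\in\mathcal O(H)$. This says that $f$ extends to a morphism $\operatorname{Spec}\mathcal O_{Z,z}\to H$, so $z\in\operatorname{dom}(f)$. ∎

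**Corollary 4.** *Étale locally on $T$, every $a\in F(T)$ has the form*
$$a=g+v^*b,$$
*where $g\in G(T)$, $v\colon T\to S'$ is a morphism to an affine étale $S$-scheme, and $b\in F(S')$.*

*Proof.* Let $\bar t$ be a geometric point of $T$, lying over the geometric point $\bar s$ of $S$. The condition $(\bar t,y)\in\operatorname{dom}(\delta a)$ on $y$ defines an open subset of $T_{\bar s}$. It contains $\bar t$ by Proposition 3, so it is nonempty. By (S), it meets some $S$-morphism $\tau\colon S'\to T$ with $S'$ affine and étale over $S$. Hence
$$T'=(\mathrm{id}\times\tau)^{-1}\operatorname{dom}(\delta a)\subset T\times_SS'$$
is an étale neighbourhood of $\bar t$. On $T'$ we have
$$a(x)=\delta a\bigl(x,\tau(s')\bigr)+a\bigl(\tau(s')\bigr).$$
The first term lies in $G(T')$. The second is the pullback of $b=\tau^*a\in F(S')$. ∎

### Step 3: gluing translates of $G$

Choose representatives $(S_i,b_i)$ for the isomorphism classes of pairs with $S_i$ affine étale over $S$ and $b_i\in F(S_i)$. They form a set, and we take $(S,0)$ to be one of them. Put $V=\coprod_iS_i$, and let $b\in F(V)$ be given by the $b_i$. Put
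$$W=\operatorname{dom}(\delta b)\subset V\times_SV,\qquad Y=G\times_SV.$$
Define a locally closed subscheme of $Y\times_SY$ by
$$R=\bigl\{((g,v),(g',v')) : (v,v')\in W,\ \ g'-g=\delta b(v,v')\bigr\}.$$
Using either $g$ or $g'$ as a coordinate identifies $R$ with $G\times_SW$. Both projections $W\to V$ are étale, so both projections $R\to Y$ are étale.

For smooth $T/S$, define
$$c\colon Y(T)\to F(T),\qquad c(g,v)=g+v^*b.$$
We claim that
$$R(T)=Y(T)\times_{F(T)}Y(T).\tag{1}$$
Indeed, $c(g,v)=c(g',v')$ means that $(v,v')^*\delta b=g'-g$ in $F(T)$. This holds for points of $R(T)$. Conversely, if it holds, then $(v,v')^*\delta b$ is defined on all of $T$. The morphism $(v,v')\colon T\to V\times_SV$ is smooth, because its source is smooth and its target is étale over $S$. By Lemma 1 it factors through $W$. This proves (1).

It follows that $R$ is an equivalence relation. Reflexivity, symmetry and transitivity need only be checked on the test schemes $Y$, $R$ and $R\times_YR$. These are smooth over $S$, so (1) applies. Hence
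$$N=Y/R$$
is an algebraic space with étale cover $Y$. In particular it is smooth over $S$. We check the remaining assertions.

*$N$ is a model.* The pair $(S,0)$ gives an open copy of $G$ in $Y$, on which $R$ restricts to the diagonal. So $G\to N$ is an étale monomorphism, hence an open immersion. Over $U$, every point $(g,v)$ is equivalent to the point $g+b(v)$ of this copy. Thus $N_U=G_U$.

*$N$ has the mapping property.* On smooth $S$-schemes, $N$ is the étale sheafification of $T\mapsto Y(T)/R(T)$. The map of sheaves $N\to F$ induced by $c$ is injective by (1) and surjective by Corollary 4. Since $F(T)=F(T_U)$, the restriction map $N(T)\to N(T_U)=G(T_U)$ is bijective. The group law of $F$ makes $N$ a group, with $G$ as an open subgroup.

*$N$ is quasi-separated.* The diagonal of $N/S$ pulls back, along the étale cover $Y\times_SY\to N\times_SN$, to $R\to Y\times_SY$. This is an immersion into a locally noetherian scheme, so it is quasi-compact.

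This proves Theorem A. ∎

### Two complements

**All degrees.** The full Picard scheme $\operatorname{Pic}_{X_U/U}$ also has a Néron model. Étale locally on $S$, a section of $X$ identifies it with $\mathbb Z\times\operatorname{Pic}^0_{X_U/U}$. Then $\mathbb Z\times N$ is its Néron model, since connected smooth $S$-schemes are irreducible.

**Semi-abelian schemes.** Let $S$ and $U$ be as in Theorem A, and let $G/S$ be any semi-abelian scheme with $G_U$ abelian. Then $G_U$ has a quasi-separated Néron model containing $G$ as an open subgroup. Indeed, $G_{\mathcal O}$ is open in the classical Néron model of $G_K$ [BLR, 1.3/2 and 7.4/3], which gives Lemma 2. The rest of the proof is unchanged. In [HMOP, §7.3], existence for degenerations given by log abelian varieties over log regular bases was conditional on a conjecture.

## 3. Proof of Theorem B

This proof is independent of §2. As in [HMOP], the extension of a line bundle will be its direct image. We show directly that this is a torsor and that it has bounded monodromy.

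Log schemes are fine and saturated, and cohomology is étale. We write $j\colon Z^\circ\to Z$ for the open locus where the log structure of $Z$ is trivial, and $\overline M_Z=M_Z/\mathcal O_Z^\times$. We use three basic results of Kato [K]. See [N, §2] for the étale setting.

* **(K1)** A log regular scheme $Z$ is normal, $Z^\circ$ is dense, and $M_Z^{\rm gp}=j_*\mathbb G_m$ [K, 4.1 and 11.6].
* **(K2)** A log scheme that is log smooth over a log regular one is log regular [K, 8.2].
* **(K3)** Let $\operatorname{Spec}A$ be strictly local and log regular, with a chart $P\to A$, where $P$ is the stalk of $\overline M$ at the closed point. For every face $Q\subset P$, the ring $A/(P\setminus Q)A$ is a normal domain in which no element of $Q$ becomes zero [K, 4.1, 7.2 and 7.3].

It is also immediate from the definition that a log regular scheme is regular if the stalks of $\overline M$ are free monoids.

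### Line bundles extend to torsors

The next lemma follows from known results on class groups; see [GR, §12.6] and [I, Main Theorem B]. We give a short proof modelled on Cox's homogeneous coordinate ring of a toric variety.

**Lemma 5.** *If $Z$ is log regular, then $R^1j_*\mathbb G_m=0$. Consequently, restriction is an equivalence from $M_Z^{\rm gp}$-torsors on $Z$ to $\mathbb G_m$-torsors on $Z^\circ$.*

*Proof.* For the vanishing we may take $Z=\operatorname{Spec}A$ and $P$ as in (K3). Write $Z^\circ=\operatorname{Spec}A^\circ$. It suffices to show that every height one prime $\mathfrak p\subset A^\circ$ is principal.

Choose $r$ generators of the monoid $\operatorname{Hom}(P,\mathbb N)$. Since $P$ is sharp, they define a split injection $P^{\rm gp}\to\mathbb Z^r$. Since $P$ is saturated, $P=P^{\rm gp}\cap\mathbb N^r$. The ring
$$B=A\otimes_{\mathbb Z[P]}\mathbb Z[\mathbb N^r]$$
is therefore graded by the free abelian group $D=\mathbb Z^r/P^{\rm gp}$, and $B_0=A$.

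With the chart $\mathbb N^r$, the scheme $\operatorname{Spec}B$ is log smooth over $Z$. By (K2) it is log regular, and hence regular. Its dense trivial locus has coordinate ring $B^\circ\cong A^\circ[D]$, a Laurent polynomial ring. In particular $B$ is a domain.

The ideal $\mathfrak q=\mathfrak pB^\circ\cap B$ is a homogeneous prime of height one. It is invertible because $B$ is regular. So we can write $1=\sum x_iy_i$, with $x_i\in\mathfrak q$ and $y_i\in\mathfrak q^{-1}$ homogeneous of opposite degrees. As $B_0$ is local, some $x_iy_i$ is a unit, and then $\mathfrak q=x_iB$. Multiplying $x_i$ by a homogeneous unit of $B^\circ$ gives a generator of $\mathfrak pB^\circ$ of degree zero. This element generates $\mathfrak p$.

Thus $R^1j_*\mathbb G_m=0$. By (K1), the direct image of a $\mathbb G_m$-torsor on $Z^\circ$ is then an $M_Z^{\rm gp}$-torsor, and $j_*$ is quasi-inverse to restriction. ∎

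### Bounded monodromy is automatic

We recall the definitions from [MW]. Let $\pi\colon X\to S$ be a proper vertical log curve. Its underlying curve is prestable, and there is an exact sequence
$$0\to\pi^{-1}\overline M_S^{\rm gp}\to\overline M_X^{\rm gp}\to\mathcal K\to0\tag{2}$$
with $\mathcal K$ supported on the non-smooth locus of $\pi$.

Let $s$ be a geometric point of $S$, put $P=\overline M_{S,s}$, and let $\Gamma$ be the dual graph of $X_s$. Each node $e$ has a nonzero length $\ell(e)\in P$. Its étale local equation is $xy=f_e$, where $f_e$ is the image of $\ell(e)$ under a chart. The length of a cycle $\gamma=\sum\gamma_ee\in H_1(\Gamma)$ is $\ell(\gamma)=\sum\gamma_e^2\ell(e)$.

A $P^{\rm gp}$-torsor on $X_s$ is trivial on the normalization, so it is given by gluing constants at the nodes. Summing these around cycles identifies $H^1(X_s,P^{\rm gp})$ with $\operatorname{Hom}(H_1(\Gamma),P^{\rm gp})$. An element $\mu$ of this group is *bounded* if for every $\gamma$ there is an $n$ with
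$$-n\ell(\gamma)\le\mu(\gamma)\le n\ell(\gamma)$$
in the order defined by $P$.

An $M_X^{\rm gp}$-torsor has *bounded monodromy* if, for every $s$, its class in $H^1(X_s,\overline M_{X_s}^{\rm gp})$ is the image of a bounded $\mu$. The groupoid $\mathbf{LogPic}_{X/S}(T)$ consists of the torsors of bounded monodromy on $X_T$. The sheaf $\operatorname{LogPic}_{X/S}$ is the strict étale sheafification of its isomorphism classes.

**Lemma 6.** *If $S$ is log regular, every $M_X^{\rm gp}$-torsor has bounded monodromy.*

*Proof.* We may assume that $S=\operatorname{Spec}A$ is strictly local, with closed point $s$ and chart $P\to A$. The non-smooth locus of $\pi$ is then a disjoint union of strictly local schemes $X_e\cong\operatorname{Spec}A/(f_e)$, one for each node $e$ of $X_s$. So $H^1(X,\mathcal K)=0$. By (2), the class of the torsor in $H^1(X,\overline M_X^{\rm gp})$ lifts to a class
$$\xi\in H^1(X,\pi^{-1}\overline M_S^{\rm gp}).$$
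Let $\mu$ be the restriction of $\xi$ to $X_s$.

Fix $\gamma\in H_1(\Gamma)$, and consider the face
$$Q=\{q\in P: q\le n\ell(\gamma)\text{ for some }n\ge0\}.$$
It suffices to show that $\mu(\gamma)$ maps to zero in the free abelian group $\Lambda=P^{\rm gp}/Q^{\rm gp}$.

Let $S_Q=\operatorname{Spec}A/(P\setminus Q)A$. An element of $P$ that is invertible at some point of $S_Q$ lies in $Q$. So $P^{\rm gp}\to\Lambda$ induces a map from $\overline M_S^{\rm gp}|_{S_Q}$ to the constant sheaf $\Lambda$. Thus $\xi$ gives a $\Lambda$-torsor on $X\times_SS_Q$ whose monodromy on $X_s$ is $\mu$ modulo $Q^{\rm gp}$.

Let $X'$ be the open subscheme of $X\times_SS_Q$ obtained by removing those $X_e$ with $\ell(e)\notin Q$. By (K3), $S_Q$ is normal and integral, and the generic fibre of $X'\to S_Q$ is smooth. This morphism is flat with nodal fibres, so $X'$ is normal by Serre's criterion.

A normal noetherian scheme has $H^1(-,\mathbb Z)=0$ [SGA4, IX, 3.6]. So our $\Lambda$-torsor is trivial on $X'$, and hence on $X'_s$. But $X'_s$ is obtained from $X_s$ by removing only nodes that do not occur in $\gamma$. The monodromy around $\gamma$ is therefore zero in $\Lambda$. ∎

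### Conclusion

Let $T\to S$ be log smooth. By (K2), both $T$ and $X_T$ are log regular. By verticality, $(X_T)^\circ=X_{T^\circ}$. Lemmas 5 and 6 show that restriction is an equivalence
$$\mathbf{LogPic}_{X/S}(T)\ \xrightarrow{\ \sim\ }\ \{\text{line bundles on }X_{T^\circ}\}.\tag{3}$$
The same applies to $T_U$, and $(T_U)^\circ=T^\circ$. This proves Theorem B for the stack.

For the sheaf, let $T'\to T$ be étale and such that the underlying curve of $X_{T'}$ has a section. By (P), there is an exact sequence
$$0\to\operatorname{Pic}(T'^\circ)\to\operatorname{Pic}(X_{T'^\circ})\to\operatorname{Pic}_{X/S}(T'^\circ)\to0.$$
Sheafify in $T'$. The first term becomes zero by Lemma 5, the second becomes $\operatorname{LogPic}_{X/S}$ by (3), and the third is already a sheaf. Hence
$$\operatorname{LogPic}_{X/S}(T)=\operatorname{Pic}_{X/S}(T^\circ)=\operatorname{LogPic}_{X/S}(T_U).$$

Finally, the degree of a log line bundle is locally constant and extends the usual degree [MW, §4.5]. Since $T^\circ$ is dense in $T$, both identifications preserve the degree zero parts. This proves Theorem B. ∎

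**Remark (the modular description).** Let $S$ be log regular. Let $\mathcal L$ be the restriction of $\operatorname{LogPic}^0_{X/S}$ to $S$-schemes with the pulled-back log structure. Theorems A and B give $N(T)=\mathcal L(T)$ for every smooth $T/S$. Since $N$ is smooth, this defines a homomorphism $N\to\mathcal L$ that is the identity on $G$.

To identify the two on all $S$-schemes, one can use the following description from [MW, §3 and §4.14], which was not used above. The quotient $\mathcal L/G$ is the tropical Jacobian. Its étale stalk at a geometric point $t$ is the group of bounded homomorphisms $H_1(\Gamma_t)\to\overline M_t^{\rm gp}$ modulo $H_1(\Gamma_t)$.

This stalk depends only on the image of $t$ in $S$. The same is true for $N/G$, because it is an étale algebraic space, locally equal to $V/W$. The map $N/G\to\mathcal L/G$ is an isomorphism on the small étale site of $S$, and hence on all stalks. So $N\cong\mathcal L$, as in [HMOP, Corollary 6.13].

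We have not reproved the other results of [HMOP], such as the representability of $\mathcal L$ over arbitrary log bases or the classification of separated models.

## References

[BLR] S. Bosch, W. Lütkebohmert, M. Raynaud, *Néron Models*, Ergebnisse der Mathematik (3) 21, Springer, 1990.

[GR] O. Gabber, L. Ramero, *Foundations for almost ring theory*, Release 7.5, arXiv:math/0409584.

[H] D. Holmes, *Néron models of jacobians over base schemes of dimension greater than 1*, J. reine angew. Math. 747 (2019); arXiv:1402.0647.

[HMOP] D. Holmes, S. Molcho, G. Orecchia, T. Poiret, *Models of Jacobians of curves*, J. reine angew. Math. 801 (2023).

[I] S. Ishiro, *Local log-regular rings vs. toric rings*, arXiv:2209.04828.

[K] K. Kato, *Toric singularities*, Amer. J. Math. 116 (1994), 1073–1099.

[Ki] Y.-J. Kim, *The Néron model of a higher-dimensional Lagrangian fibration*, arXiv:2410.21193.

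[KW] S. Kaib, A. Werner, *Abeloid varieties over higher rank valued fields: Raynaud uniformization and Néron models*, arXiv:2610.01354.

[L] Q. Liu, *Algebraic Geometry and Arithmetic Curves*, Oxford University Press, 2002.

[MW] S. Molcho, J. Wise, *The logarithmic Picard group and its tropicalization*, Compositio Math. 158 (2022); arXiv:1807.11364.

[N] W. Nizioł, *Toric singularities: log-blow-ups and global resolutions*, J. Algebraic Geom. 15 (2006), 1–29.

[P] T. Poiret, *Néron models of Jacobians over bases of arbitrary dimension*, Épijournal Géom. Algébrique 6 (2022), Article 17; arXiv:2103.06917.

[SGA4] M. Artin, A. Grothendieck, J.-L. Verdier, *Théorie des topos et cohomologie étale des schémas*, Tome 3, Lecture Notes in Mathematics 305, Springer, 1973.
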